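# A central limit theorem for functional autoregressive prediction with $o(n)$ principal components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mas stated a central limit theorem for the principal component predictor of a Hilbert-valued autoregression with $k=o(n^{1/4}/\log n)$ components. We extend the range to $k=o(\sqrt n)$ under the same fourth-moment condition. Under an additional $L^1$–$L^2$ norm equivalence we reach $k=o(n)$, which is optimal. No eigenvalue gaps are needed. At a logarithmic cost in $1/\lambda_k$, the result covers every bounded autoregression operator of spectral radius below one. We also remove the random bias term and obtain confidence sets for the true conditional mean. The limit is in general a Gaussian scale mixture, and we characterize when it is the Gaussian law stated by Mas.

## 1. Setting and earlier results

Let $H$ be a real, separable, infinite-dimensional Hilbert space. We write $|\cdot|$ for its norm and for the Hilbert–Schmidt norm, $\|\cdot\|$ for the operator norm, and $\|U\|_p=(E|U|^p)^{1/p}$. The operator $uv^*$ maps $h$ to $\langle v,h\rangle u$.

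Consider the stationary process
$$X_t=\rho X_{t-1}+\varepsilon_t=\sum_{h\ge0}\rho^h\varepsilon_{t-h}.$$
Here $\rho$ is bounded with spectral radius less than one. The $\varepsilon_t$ are i.i.d. and centred, with covariance $\Sigma$ and $\sigma^2=E|\varepsilon_0|^2<\infty$. The covariance $\Gamma$ of $X_0$ is assumed injective, with eigenvalues $\lambda_1\ge\lambda_2\ge\dots>0$ and orthonormal eigenvectors $e_j$. Put $\xi_j=\langle X_0,e_j\rangle/\sqrt{\lambda_j}$.

Let $k=k_n\to\infty$, and set
$$\Pi=\sum_{j\le k}e_je_j^*,\qquad Q=I-\Pi,\qquad \Gamma^\dagger=\sum_{j\le k}\lambda_j^{-1}e_je_j^*.$$
Define $\hat\lambda_j,\hat\Pi,\hat Q,\hat\Gamma^\dagger$ in the same way from $\hat\Gamma=n^{-1}\sum_{t=1}^nX_tX_t^*$. Ties are broken by any measurable rule, and zero eigenvalues are not inverted. The estimator and the statistic of interest are
$$\hat\rho=\Big(\frac1n\sum_{t=1}^nX_{t+1}X_t^*\Big)\hat\Gamma^\dagger,\qquad T_n=\sqrt{n/k}\,\big(\hat\rho x-\rho\hat\Pi x\big),\qquad x=X_{n+1+g}.$$
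Thus $x$ is the latest observation, and the last $g=g_n\ge0$ observations are not used for estimation. Throughout, $G\sim N(0,\Sigma)$ is independent of everything else.

**Earlier results.** Mas [10, Theorem 3.2] states that $T_n\Rightarrow G$ for $g=0$ and $k=o(n^{1/4}/\log n)$. He assumes that $\|\rho\|<1$, that $\Gamma^{-1/2}\rho$ is bounded, that $\sup_jE\xi_j^4<\infty$, and that $(\lambda_j)$ is convex. His estimator differs from $\hat\rho$ by a negligible boundary term (see Section 6). His proof uses convexity through his Lemma 5.2, which asserts that, for large indices,
$$j\lambda_j\text{ is nonincreasing},\qquad \sum_{j\ge l}\lambda_j\le(l+1)\lambda_l. \tag{1}$$
He leaves open whether $\hat\Pi$ can be replaced by $\Pi$.

To my knowledge, no wider range has been established for the autoregression. Caponera and Panaretos [1] and Mas and Roche [11] prove convergence rates for ridge-type estimators rather than limit laws. For regression with independent observations, Crambes and Mas [4], improving on [3], give the analogous theorem for $k\log k=o(\sqrt n)$. They assume convex eigenvalues and independent scores with Bernstein-type moments. For independent observations with scalar response, Yeon, Dai and Nordman [12] observed that a random normalization is needed in general.

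## 2. Results

We always assume the following two conditions.

* **(K)** $\kappa^2:=\sup_jE\xi_j^4<\infty$.
* **(S)** $\limsup_{j\to\infty}\lambda_{\lceil sj\rceil}/\lambda_j<1$ for every $s>1$.

The next two are assumed only where stated.

* **(T)** $\sum_{j>l}\lambda_j=O(l\lambda_l)$.
* **(B)** For some $\beta>0$, $E|\langle X_0,v\rangle|\ge\beta|\Gamma^{1/2}v|$ for all $v\in H$.

Conditions (S) and (T) follow from (1). They also hold whenever $\lambda_j\sim cj^{-a}$ with $a>1$, so they allow eigenvalues of unbounded multiplicity. By Hölder's inequality, (B) follows from
$$\|\langle X_0,v\rangle\|_4\le C|\Gamma^{1/2}v|\qquad(v\in H). \tag{2}$$
Condition (2) holds, for example, if $\varepsilon_0$ is Gaussian or has independent coordinates with bounded kurtosis.

We treat three cases. Each specifies a number $\ell=\ell_n$ and the admissible values of $g$. The constant $C_0$ is sufficiently large and depends only on the model.

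| Case | Condition | $\ell$ | $g$ |
|---|---|---|---|
| I | $\Gamma^{-1/2}\rho$ bounded, as in [10] | $1$ | any $g\ge0$ |
| II | (2) holds and $\Gamma\le C\Sigma$ | $1$ | $g\ge C_0\log n$ |
| III | none | $\log(e+1/\lambda_k)$ | $g\ge C_0\ell$ |

Case II allows noncompact operators such as $\rho=aI$ with $|a|<1$. Define
$$N=\sum_j\frac{\lambda_j}{\lambda_j+\lambda_k},\qquad V_k=\frac1k\sum_{j\le k}\xi_j^2,\qquad \hat V=\frac1k\langle x,\hat\Gamma^\dagger x\rangle .$$
The number $N$ is the effective dimension used in [2]. Always $N\ge k/2$, and $N=O(k)$ under (T).

**Theorem 1.** *Assume (K), (S) and one of Cases I–III. Suppose that*
$$\ell^6N^2=o(nk),\qquad\text{and either (B) holds or }\ \ell N^2=o(n). \tag{3}$$
*Then the bounded-Lipschitz distance between the laws of $(T_n,\hat V)$ and $(\sqrt{V_k}\,G,V_k)$ on $H\times\mathbb R$ tends to zero. In particular:*

*(a) $T_n\Rightarrow G$ if and only if $V_{k_n}\to1$ in probability.*

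*(b) If $\lim_{v\downarrow0}\limsup_nP(V_{k_n}\le v)=0$, then $T_n/\sqrt{\hat V}\Rightarrow G$.*

In Cases I and II under (T), condition (3) reads **$k=o(n)$ with (B), and $k=o(\sqrt n)$ without it**. If $\lambda_j\sim cj^{-a}$ and (B) holds, Case III allows $k=o(n/\log^6n)$ with no further condition on $\rho$. The condition $V_k\to1$ holds for Gaussian processes, and whenever the $\xi_j^2$ are uncorrelated.

**Theorem 2.** *Assume the hypotheses of Theorem 1 and (T). Put $b_j=\lambda_j|\rho e_j|^2$.*

*(a) Theorem 1 holds with $\rho\Pi x$ in place of $\rho\hat\Pi x$ if*
$$\lim_{\delta\downarrow0}\limsup_n\frac nk\sum_{|j-k|\le\delta k}b_j=0.$$

*(b) The same replacement is valid, with no condition on the $b_j$, in Case I when $j\lambda_j$ is eventually nonincreasing and $k\log k=o(\sqrt n)$.*

*(c) Suppose $\frac nk\sum_{j\ge(1-\delta)k}b_j\to0$ for some $\delta>0$. Then Theorem 1 holds with the conditional mean $\rho x$ in place of $\rho\hat\Pi x$. In Cases I and II with (B), the choice $k=\lfloor n/\log n\rfloor$ always satisfies this condition and (3).*

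*(d) Let $\hat\Sigma$ be the empirical second-moment operator of the residuals $X_{t+1}-\hat\rho X_t$, $1\le t\le n$. For $p\in(0,1)$, let $\hat q$ be the $p$-quantile of the norm of an $N(0,\hat\Sigma)$ vector. Under the conditions of (c) and of Theorem 1(b),*
$$P\Big(|\hat\rho x-\rho x|\le\hat q\sqrt{k\hat V/n}\Big)\to p.$$

Under (1), part (b) settles the question left open in [10].

The wider range matters for inference. Take a Gaussian model with $\lambda_j=j^{-2}$ and $\rho=\Gamma^{1/2}/2$. The squared bias $\sum_{j>k}b_j\asymp k^{-3}$ dominates $k/n$ throughout the range of [10]. Part (c) applies whenever $n^{1/4}\ll k\ll n$.

**Theorem 3.** *Let $\rho=0$ and $g=0$.*

*(a) If $\varepsilon_0$ is Gaussian, $\lambda_{j+1}/\lambda_j\to0$ and $k/n\to\gamma\in(0,1)$, then $\langle T_n,e_1\rangle\Rightarrow N\big(0,\lambda_1/(1-\gamma)\big)$.*

*(b) There is a model satisfying (1) and all assumptions of [10] in which $T_n$ has a non-Gaussian limit for every $k\to\infty$ with $k=o(n)$.*

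*(c) There is a Gaussian model with convex, strictly decreasing eigenvalues in which, for $k=\lfloor n^{1/5}\rfloor$, $T_n\to0$ in probability along a subsequence.*

Part (a) shows that the range $k=o(n)$ in Theorem 1(a) is optimal. Parts (b) and (c) show that the statement in [10] needs two corrections. A condition on $V_k$ is necessary, and convexity alone cannot replace spectral assumptions such as (1), or (S) and (3).

I do not know whether (B) can be dropped for $\sqrt n\lesssim k\ll n$. No optimality is claimed for the exponent 6 or for the range of the studentized statement 1(b).

The proof has two main ingredients. Lemma 4 controls the dependence between $\hat\Gamma$ and the innovations using only fourth moments. Proposition 6 avoids eigenvalue gaps by setting aside a window of $O(\delta k)$ eigenvectors around the cutoff.

## 3. Preliminary bounds

In Sections 3–7 the hypotheses of Theorem 1 are in force. Constants $c,C>0$ depend only on the model. Let $\mathcal F_t=\sigma(\varepsilon_s:s\le t)$, and set
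$$\alpha=\lambda_k,\quad R=(\Gamma+\alpha)^{-1/2},\quad \hat R=(\hat\Gamma+\alpha)^{-1/2},\quad F=\hat\Gamma-\Gamma,\quad J=\hat\Pi-\Pi,$$
$$u_t^h=R\rho^h\varepsilon_{t-h},\quad \Sigma_h=Eu_t^h(u_t^h)^*,\quad Y_t=RX_t=\sum_{h\ge0}u_t^h,\quad Z=\frac1{\sqrt n}\sum_{t=1}^{n-1}Y_t\varepsilon_{t+1}^*.$$
Then $\sum_h\Sigma_h=R\Gamma R\le I$ and $E|Y_t|^2=N$. By martingale orthogonality, $EZZ^*\le\sigma^2R\Gamma R$.

Let $D$ be bounded and diagonal in $(e_j)$, and let $A$ be bounded. Minkowski's inequality and the conditional Jensen inequality give
$$\|DX_0\|_4^2\le\kappa\operatorname{tr}(D^2\Gamma),\qquad \|A\rho^h\varepsilon_0\|_4\le\|A\rho^hX_0\|_4\le\|AX_0\|_4. \tag{4}$$

**Lemma 1.** *There is $m=m_n\in[1,C\ell]$ such that, for all $h\ge0$,*
$$\|R\rho^h\Gamma^{1/2}\|+N^{-1/2}\|R\rho^hX_0\|_4\le Ce^{-h/m},\qquad \|R\rho^{g+1}X_0\|_2\le C.$$
*In particular, $\|\Sigma_h\|^{1/2}+N^{-1/2}\|u_t^h\|_4\le Ce^{-h/m}$.*

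*Proof.* Call the first left-hand side $\theta_h$. By (4) and $\rho^h\Gamma\rho^{*h}\le\Gamma$, we have $\theta_h\le C\min(1,\|R\rho^h\|)$. Also $\|\rho^h\|\le Ce^{-ch}$.

In Case I, $\|R\rho^h\|\le\|\Gamma^{-1/2}\rho\|\,\|\rho^{h-1}\|$ for $h\ge1$, which gives both bounds.

In Case II, $\rho\Gamma\rho^*=\Gamma-\Sigma\le e^{-c}\Gamma$, so $\rho^h\Gamma\rho^{*h}\le e^{-ch}\Gamma$. Applying (2) to the vectors $\rho^{*h}e_j$ gives $\|R\rho^hX_0\|_4^2\le Ce^{-ch}N$. Both bounds follow, since $N=o(n)$ by (3).

In Case III, $\|R\rho^h\|\le C\alpha^{-1/2}e^{-ch}$, which gives the second bound. For the first, use $\min(1,z)\le z^{1/\ell}$ and $\alpha^{-1/(2\ell)}\le e^{1/2}$. ∎

By (3) and $k\le2N$,
$$m^3N/\sqrt n=o(\sqrt k),\qquad m^6N=o(n). \tag{5}$$

**Lemma 2.** *For bounded deterministic $A,B$,*
$$E|AFB^*|^2\le\frac2n\|AX_0\|_4\|BX_0\|_4\sum_{h\ge0}\|A\rho^hX_0\|_4\|B\rho^hX_0\|_4 .$$
*In particular, $E|RFR|^2\le CmN^2/n=o(k)$.*

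*Proof.* Let $W_t$ be the centred version of $AX_t(BX_t)^*$. Then $E[W_h\mid\mathcal F_0]$ is the centred version of $A\rho^hX_0(B\rho^hX_0)^*$. Expand $E|n^{-1}\sum_tW_t|^2$ and apply Cauchy–Schwarz to $E\langle W_0,E[W_h\mid\mathcal F_0]\rangle$. ∎

**Lemma 3.** *For some $c>0$, the event*
$$\Omega=\{\hat\Gamma+\alpha\ge c(\Gamma+\alpha),\ \hat\lambda_k\ge c\alpha\}$$
*has probability tending to one.*

*Proof.* By the min–max principle it suffices to show that, for some $c_0>0$,
$$\hat\Gamma\ge c_0\Gamma-o_P(1)(\Gamma+\alpha). \tag{6}$$
If $\ell N^2=o(n)$, this follows from Lemma 2.

Under (B) we adapt the small-ball method of [8]. For a stationary sequence $(U_t)$ in $H$, put
$$\mathcal D(U)=\sup_{|w|\le1}\Big|\frac1n\sum_{t=1}^n|\langle w,U_t\rangle|-E|\langle w,U_0\rangle|\Big|.$$
For i.i.d. $U_t$, symmetrization and contraction [9, Lemma 6.3 and Theorem 4.12] give $E\mathcal D(U)\le4\|U_0\|_2/\sqrt n$. If the $U_t$ are independent within each residue class modulo $p$, summing over the classes gives $E\mathcal D(U)\le4\sqrt{p/n}\,\|U_0\|_2$.

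The second bound applies to $Y_t^{(p)}=\sum_{h<p}u_t^h$, and the first to each sequence $(u_t^h)_t$. By the triangle inequality, for all $|w|\le1$,
$$\frac1n\sum_t|\langle w,Y_t\rangle|\ge E|\langle w,Y_0\rangle|-\eta,\qquad \eta:=\mathcal D(Y^{(p)})+\sum_{h\ge p}\big(\mathcal D(u^h)+2\|\Sigma_h\|^{1/2}\big).$$
Lemma 1 gives $E\eta\le4\sqrt{pN/n}+Cme^{-p/m}$. With $p=\lceil m\sqrt{n/N}\rceil$, this tends to zero by (5).

By Cauchy–Schwarz, (B) and homogeneity, $|\hat\Gamma^{1/2}v|\ge\beta|\Gamma^{1/2}v|-\eta|R^{-1}v|$ for all $v$. Hence $\beta^2\Gamma\le2\hat\Gamma+2\eta^2(\Gamma+\alpha)$, which gives (6). ∎

On $\Omega$ we have $\|\hat RR^{-1}\|=\|R^{-1}\hat R\|\le C$. Hence, for every bounded $\Phi$ commuting with $\hat\Gamma$,
$$\|R^{-1}\Phi\hat R^{-1}\|+\|R^{-1}\Phi R^{-1}\|\le C\|(\hat\Gamma+\alpha)\Phi\|. \tag{7}$$
Put $M=R^{-1}\Gamma^\dagger R^{-1}$ and $\hat M=R^{-1}\hat\Gamma^\dagger R^{-1}$. Both have rank at most $k$. Moreover $\|M\|\le2$, and $\|\hat M\|\le C$ on $\Omega$.

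## 4. The decoupling estimate

**Lemma 4.** *For every deterministic operator $D$ with $\|D\|\le2$,*
$$\|1_\Omega\,\hat RFRDZ\|_2\le Cm^3N/\sqrt n.$$

A direct second-moment calculation would involve moments of order higher than four. We avoid them by absorbing the offending terms with the empirical factor $\hat R$.

*Proof.* Put $U=DZ$. Let $E_i$ denote integration over $\varepsilon_i$ alone, and let $\nabla_i=\mathrm{id}-E_i$. These operators commute. We have
$$\sqrt n\,\nabla_iZ=1_{\{2\le i\le n\}}Y_{i-1}\varepsilon_i^*+\sum_{t=\max(i,1)}^{n-1}u_t^{t-i}\varepsilon_{t+1}^*.$$
The summands are martingale differences, and each is a product of two independent factors. Therefore
$$EUU^*\le CI,\qquad E(\nabla_iU)(\nabla_iU)^*\le\frac CnI,\qquad \|\nabla_iU\|_4\le Cm\sqrt{N/n}. \tag{8}$$
By Jensen's inequality, these bounds persist when further operators $E_j$ are applied.

Expanding $RFRU=n^{-1}\sum_{s=1}^nY_sY_s^*U-\sum_l\Sigma_lU$ gives $RFRU=S_1+S_2+S_3+S_4$, where
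$$S_1=\frac1n\sum_sY_sa_s^*,\qquad a_s=\sum_l(\nabla_{s-l}U)^*u_s^l,$$
$$S_2=\frac1n\sum_s\sum_{h\ne l}u_s^h(u_s^l)^*\,\nabla_{s-h}E_{s-l}U,\qquad S_3=-\frac1n\sum_s\sum_l\Sigma_l\nabla_{s-l}U,$$
$$S_4=\sum_{h,l}\frac1n\sum_sW_s^{hl}\,E_{s-h}E_{s-l}U,\qquad W_s^{hl}=u_s^h(u_s^l)^*-1_{\{h=l\}}\Sigma_l.$$
All series converge absolutely in $L^1$. Since $\|\hat RR^{-1}\|\le C$ on $\Omega$, it suffices to bound $\hat RR^{-1}S_1$, $S_2$, $S_3$ and $S_4$ in $L^2$.

*The term $S_1$.* The map $z\mapsto n^{-1/2}\sum_sz_s\hat RX_s$ from $\mathbb R^n$ to $H$ has squared norm $\|\hat R\hat\Gamma\hat R\|\le1$. Hence, pathwise,
$$|\hat RR^{-1}S_1|^2\le\frac1n\sum_s|a_s|^2.$$
By Hölder's inequality, $\|a_s\|_2\le\sum_l\|\nabla_{s-l}U\|_4\|u_s^l\|_4\le Cm^2N/\sqrt n$.

*The terms $S_2$ and $S_3$.* For $h\ne l$, the vector $u_s^l$ is independent of the pair $(u_s^h,\nabla_{s-h}E_{s-l}U)$. Integrating it out first bounds the $L^2$ norm of the corresponding summand by
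$$\|\Sigma_l\|^{1/2}\,\|u_s^h\|_4\,\|\nabla_{s-h}U\|_4 .$$
Thus $\|S_2\|_2\le Cm^3N/\sqrt n$. Directly from (8), $\|S_3\|_2\le Cm^2\sqrt{N/n}$.

*The term $S_4$.* Fix $h,l$, and write $W_s=W_s^{hl}$ and $I_s=\{s-h,s-l\}$. Let $U_s$ be $U$ with the innovations indexed by $I_s$ integrated out. Define $U_{st}$ in the same way from $I_s\cup I_t$.

The operator $W_s$ is centred and depends only on the innovations indexed by $I_s$. Also $\|W_s\|_2\le w:=\|u_0^h\|_4\|u_0^l\|_4$. By independence and (8), $E|W_sU_s|^2\le Cw^2$. For each $s$, at most three sets $I_t$ meet $I_s$.

If $I_s\cap I_t=\emptyset$, then
$$E\langle W_sU_s,W_tU_t\rangle=E\langle W_s(U_s-U_{st}),\,W_t(U_t-U_{st})\rangle. \tag{9}$$
Indeed, $E\langle W_sU_{st},W_tU_t\rangle=0$ by integrating over the innovations in $I_t$. Likewise $E\langle W_s(U_s-U_{st}),W_tU_{st}\rangle=0$ by integrating over those in $I_s$.

The difference
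$$U_s-U_{st}=E_{s-h}E_{s-l}\big(\nabla_{t-h}U+E_{t-h}\nabla_{t-l}U\big)$$
is independent of $W_s$. So the middle bound in (8) gives $E|W_s(U_s-U_{st})|^2\le Cw^2/n$, and (9) is at most $Cw^2/n$ in absolute value.

Summing over $s,t$ gives $\|n^{-1}\sum_sW_sU_s\|_2\le Cw/\sqrt n$. Summing over $h,l$ gives $\|S_4\|_2\le Cm^2N/\sqrt n$. ∎

## 5. Replacing the empirical inverse

Fix $\delta\in(0,1/4)$ and put
$$r=\lfloor\delta k\rfloor,\qquad \lambda^+=\lambda_{k-2r},\qquad \lambda^-=\lambda_{k+2r}.$$
Let $P_1,P_2,P_3$ project onto the spans of the $e_j$ with $j\le k-2r$, $|j-k|<2r$ and $j\ge k+2r$, respectively. The constants $C$ do not depend on $\delta$.

**Lemma 5.** *There is $q=q(\delta)<1$ such that*
$$\Omega_\delta=\Omega\cap\{\hat\lambda_k\le q\lambda^+,\ \lambda^-\le q\hat\lambda_k\}$$
*has probability tending to one.*

*Proof.* By (S), there is $q_0<1$ such that $\lambda_{k-r}\le q_0\lambda^+$ and $\lambda^-\le q_0\lambda_{k+r}$ for large $n$.

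Fix $\vartheta\in(0,1)$. By Lemma 2, with probability tending to one, $RFR$ has at most $r$ eigenvalues outside $[-\vartheta,\vartheta]$. In that case
$$|\langle v,Fv\rangle|\le\vartheta\langle v,(\Gamma+\alpha)v\rangle$$
on a subspace of codimension at most $r$. The min–max principle yields
$$(1-\vartheta)\lambda_{k+r}-\vartheta\alpha\le\hat\lambda_k\le(1+2\vartheta)\lambda_{k-r}.$$
On $\Omega$ we have $\alpha\le\hat\lambda_k/c$, so $\lambda_{k+r}\le(1+\vartheta/c)(1-\vartheta)^{-1}\hat\lambda_k$. Choose $\vartheta$ small enough. ∎

We now use the series solution of a Sylvester equation, a device familiar from Davis–Kahan theory [6]. For $p\ge0$ define
$$\Phi_p=(\lambda^+)^{-p-1}\hat Q\hat\Gamma^p,\qquad D_p=(\lambda^+\Gamma^\dagger)^{p+1}P_1,$$
$$\Phi_p'=(\lambda^-)^p(\hat\Gamma^\dagger)^{p+1},\qquad D_p'=(\Gamma/\lambda^-)^pP_3.$$
The operators $D_p,D_p'$ are deterministic diagonal contractions. On $\Omega_\delta$,
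$$\|(\hat\Gamma+\alpha)\Phi_p\|+\|(\hat\Gamma+\alpha)\Phi_p'\|\le Cq^p, \tag{10}$$
$$JP_1=-\hat QP_1=\sum_{p\ge0}\Phi_pFD_p,\qquad JP_3=\hat\Pi P_3=\sum_{p\ge0}\Phi_p'FD_p'. \tag{11}$$
To check (11), substitute $F=\hat\Gamma-\Gamma$. Both series telescope. The remainders after $p$ terms are, up to sign, $\hat Q\hat\Gamma^p(\Gamma^\dagger)^pP_1$ and $(\hat\Gamma^\dagger)^p\Gamma^pP_3$, and each has norm at most $q^p$.

**Proposition 6.** *We have $|(\hat M-M)Z|=o_P(\sqrt k)$ and $|\hat M-M|=o_P(\sqrt k)$.*

*Proof.* Direct multiplication gives
$$(\hat\Gamma^\dagger-\Gamma^\dagger)P_1=-\hat\Gamma^\dagger F\Gamma^\dagger P_1+JP_1\Gamma^\dagger,\qquad (\hat\Gamma^\dagger-\Gamma^\dagger)P_3=\hat\Gamma^\dagger JP_3.$$
By (11), on $\Omega_\delta$,
$$(\hat\Gamma^\dagger-\Gamma^\dagger)(P_1+P_3)=-\hat\Gamma^\dagger F(\Gamma^\dagger P_1)+\sum_p\Phi_pF(D_p\Gamma^\dagger)+\sum_p(\alpha\hat\Gamma^\dagger\Phi_p')F(D_p'/\alpha).$$
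Each factor to the right of $F$ has the form $RDR$, with $D$ deterministic and $\|D\|\le2$. Each factor to the left commutes with $\hat\Gamma$ and is controlled by (10) and $\|\alpha\hat\Gamma^\dagger\|\le C$.

Multiply by $R^{-1}$ on the left and by $R^{-1}Z$ on the right. Each term takes the form $(R^{-1}\Phi\hat R^{-1})(\hat RFRDZ)$. By (7), Lemma 4 and (5),
$$\|1_{\Omega_\delta}(\hat M-M)(P_1+P_3)Z\|_2\le\frac{C}{1-q}\,\frac{m^3N}{\sqrt n}=o(\sqrt k).$$
Since $P_2$ is deterministic with rank at most $4\delta k$,
$$\|1_\Omega(\hat M-M)P_2Z\|_2\le C\|P_2Z\|_2\le C\sqrt{\delta k}.$$
Letting $n\to\infty$ and then $\delta\to0$ proves the first claim.

For the second, repeat the argument with $I$ in place of $Z$. Use $|P_2|^2\le4\delta k$, Lemma 2, and the bound $|\hat RFRD|\le C|RFR|$ on $\Omega$. ∎

## 6. Proof of Theorem 1

Write $y=Rx=y'+y''$, where $y''=R\rho^{g+1}X_n$. Then $\|y''\|_2\le C$ by Lemma 1. The vector $y'$ is independent of $\mathcal F_n$, and $Ey'y'^*\le I$. Conditioning on $\mathcal F_n$ shows that
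$$|A_ny|\le|A_n|\cdot O_P(1) \tag{12}$$
for any $\mathcal F_n$-measurable Hilbert–Schmidt operators $A_n$.

**Step 1: linearization.** The model equation gives
$$T_n=k^{-1/2}Z^*\hat My+(nk)^{-1/2}\varepsilon_{n+1}\langle Y_n,\hat My\rangle .$$
Since $\langle Y_n,\hat My\rangle=O_P(N)$, the last term is $o_P(1)$ by (5). Both $Z$ and $\hat M$ are $\mathcal F_n$-measurable. So Proposition 6 and (12) give $T_n=k^{-1/2}Z^*My+o_P(1)$.

Next we remove $y''$. Let $p=\lceil\sqrt n\rceil$. Write $Z=Z_1+Z_2$, where $Z_1$ contains the terms with $t<n-p$. Write $y''=y_1+y_2$, where $y_2=R\rho^{g+1+p}X_{n-p}$.

* The vector $y_1$ is independent of $Z_1$ and bounded in $L^2$, so $E|Z_1^*My_1|^2\le C$.
* We have $\|MZ_1\|_2\le C\sqrt k$, while $\|y_2\|_2\le C\sqrt Ne^{-p/m}\to0$ by (5).
* We have $\|MZ_2\|_2\le C\sqrt{kp/n}=o(\sqrt k)$, while $\|y''\|_2\le C$.

Hence $Z^*My''=o_P(\sqrt k)$. Therefore
$$T_n=G_n+o_P(1),\qquad G_n=\sum_{t=1}^{n-1}\zeta_t\varepsilon_{t+1},\qquad \zeta_t=\frac{\langle Y_t,My'\rangle}{\sqrt{nk}}.$$

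**Step 2: the normalization.** The self-adjoint operator $\hat M-M$ has rank at most $2k$. Its trace norm is therefore at most $\sqrt{2k}\,|\hat M-M|=o_P(k)$. Applying (12) to the square root of its modulus gives $\hat V=k^{-1}\langle y,My\rangle+o_P(1)$.

The variable $k^{-1}\langle y,My\rangle$ has the law of $V_k$, and $EV_k=1$. Since $y''=O_P(1)$, this variable differs by $o_P(1)$ from
$$V_n'=k^{-1}\langle y',My'\rangle .$$

**Step 3: the weights.** Since $MR\Gamma RM=M$,
$$\sum_{t=1}^n\zeta_t^2=V_n'+k^{-1}\langle My',RFRMy'\rangle=V_n'+o_P(1).$$
Here we used $E|My'|^2\le4k$ and, by independence, $E|RFRMy'|^2\le4E|RFR|^2=o(k)$.

Fix $L,\vartheta>0$. On the event $|My'|^2\le Lk$, the inequality $|\zeta_t|>\vartheta$ forces $|\Pi Y_t|^2>\vartheta^2n/L$. Use a union bound, integrate over $y'$, and apply $E|\Pi Y_1|^4\le\kappa^2k^2$. This gives
$$P\Big(\max_{t\le n}|\zeta_t|>\vartheta,\ |My'|^2\le Lk\Big)\le\frac{4}{\vartheta^2k}E\Big[|\Pi Y_1|^2\,1_{\{|\Pi Y_1|^2>\vartheta^2n/L\}}\Big]\le\frac{4L\kappa^2k}{\vartheta^4n}.$$
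The right side tends to zero and $L$ is arbitrary, so $\max_{t\le n}|\zeta_t|=o_P(1)$.

**Step 4: the limit law.** Fix $v\in H$ and $L>0$. Let $\varphi$ be the characteristic function of $\langle v,\varepsilon_0\rangle$, and put $s^2=\langle v,\Sigma v\rangle$. Choose $\vartheta_n\to0$ with $P(\max_t|\zeta_t|>\vartheta_n)\to0$, and set
$$\tilde\zeta_t=\zeta_t\,1\Big\{|\zeta_t|\le\vartheta_n,\ \sum_{j=1}^t\zeta_j^2\le L+1\Big\}.$$
Taylor's formula gives $\prod_{t<n}\varphi(\tilde\zeta_t)=\exp\big(-\tfrac12s^2\sum_{t<n}\tilde\zeta_t^2+o(1)\big)$, with a uniform error term. Hence
$$\mathcal M_n=\prod_{t=1}^{n-1}\frac{\exp\big(i\tilde\zeta_t\langle v,\varepsilon_{t+1}\rangle\big)}{\varphi(\tilde\zeta_t)}$$
is uniformly bounded for large $n$. Successive conditioning on $\mathcal F_t\vee\sigma(y')$ shows that $E[\mathcal M_n\mid y']=1$.

By Step 3 and bounded convergence,
$$\big(e^{i\langle v,G_n\rangle}-\mathcal M_ne^{-s^2V_n'/2}\big)1_{\{V_n'\le L\}}\to0\quad\text{in }L^1.$$
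Since $EV_n'\le1$ and $L$ is arbitrary,
$$E\big[e^{i\langle v,G_n\rangle}\mid y'\big]-e^{-s^2V_n'/2}\to0\quad\text{in }L^1. \tag{13}$$

Moreover, $EG_nG_n^*=\sum_{t<n}E\zeta_t^2\,\Sigma\le\Sigma$. As $\Sigma$ is trace class, $(G_n)$ is tight in $H$. Along any subsequence on which $V_k\Rightarrow V$, (13) therefore gives $(G_n,V_n')\Rightarrow(\sqrt V G,V)$. Together with Steps 1 and 2 and the tightness of $(V_k)$, this proves the main assertion.

For (a), note that $\sqrt VG$ has the law of $G$ exactly when $Ee^{-zV}=e^{-z}$ for all $z\ge0$, that is, when $V=1$ almost surely. Under the condition in (b), every subsequential limit $V$ is almost surely positive, and the continuous mapping theorem applies. ∎

**The estimator of [10].** That estimator is $\rho_n=(n-1)^{-1}\sum_{t=1}^{n-1}X_{t+1}X_t^*\,\hat\Gamma^\dagger$. It satisfies
$$\tfrac{n-1}{n}\rho_nx=\hat\rho x-n^{-1}X_{n+1}\langle Y_n,\hat My\rangle .$$
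Hence $\rho_nx-\hat\rho x=O_P(N/n)=o_P(\sqrt{k/n})$, and our limit theorems hold for $\rho_n$ as well.

## 7. Proof of Theorem 2

Let $\tau_l=\sum_{j>l}\lambda_j$. Condition (T) gives $\tau_{l-1}\ge\tau_l(1+c/l)$, and therefore
$$\tau_l=O(l^{-c}),\qquad l\lambda_l\le2\tau_{\lfloor l/2\rfloor}=O(l^{-c}). \tag{14}$$
By (12), parts (a) and (b) will follow from
$$|R^{-1}J\rho^*|=o_P(\sqrt{k/n}). \tag{15}$$

**(a)** Fix $\delta$ as in Section 5. Each $D\in\{D_p,D_p'\}$ satisfies
$$\operatorname{tr}(D^2\Gamma)\le\nu_n:=\sum_j\min(\lambda_j,\lambda^+),$$
and $\nu_n\to0$ by dominated convergence. Apply Lemma 2 with $A=R$ and $B=\rho D$. By (4) and $\sum_h\|\rho^h\|<\infty$,
$$E|RFD\rho^*|^2\le C\sqrt{\nu_n}\,N/n=o(k/n),$$
uniformly in $p$. By (7), (10) and (11), $|R^{-1}J(P_1+P_3)\rho^*|=o_P(\sqrt{k/n})$.

For the window, note that $(\Gamma+\alpha)\Pi\le2\Gamma$, and that $(\hat\Gamma+\alpha)\hat\Pi\le C\hat\Gamma$ on $\Omega$. Since $E\hat\Gamma=\Gamma$,
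$$E\,1_\Omega|R^{-1}JP_2\rho^*|^2\le CE|\hat\Gamma^{1/2}P_2\rho^*|^2+C|\Gamma^{1/2}P_2\rho^*|^2\le C\sum_{|j-k|\le2\delta k}b_j.$$
Letting $n\to\infty$ and then $\delta\to0$ proves (15).

**(b)** We use a relative perturbation argument in the spirit of [7]. Put
$$\mu=\tfrac12(\lambda_k+\lambda_{k+1}),\qquad d_j=|\lambda_j-\mu|,\qquad A=\sum_jd_j^{-1/2}e_je_j^*.$$
The sequence $j\lambda_j$ is eventually nonincreasing and tends to zero. So for large $k$,
$$d_j\ge\tfrac12\lambda_j\Big(1-\frac j{k+1}\Big)\quad(j\le k),\qquad d_j\ge\tfrac12\lambda_k\Big(1-\frac kj\Big)\quad(j>k).$$
Together with (T), this gives $\sum_j\lambda_j/d_j\le Ck\log k$. By (4) and the assumption of Case I, $\|A\rho^hX_0\|_4^2\le Ce^{-ch}k\log k$. Lemma 2 then gives
$$\omega:=|AFA|=O_P(k\log k/\sqrt n)=o_P(1).$$

Suppose $0<\omega<1/8$; if $\omega=0$, then $J=0$. Since $A(\Gamma-\mu)A$ is unitary, $\Gamma+sF-\mu$ is invertible for all $s\in[0,1]$. The spectral projector $\Pi_s$ of $\Gamma+sF$ for $(\mu,\infty)$ is therefore continuous in $s$ and has rank $k$. In particular $\Pi_1=\hat\Pi$.

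Let $J_s=\Pi_s-\Pi$ and $f(s)=|A^{-1}J_sA|$. Because $\Pi_s$ commutes with $\Gamma+sF$,
$$[\Gamma,J_s]=-s[F,\Pi]-s[F,J_s],\qquad\text{so}\qquad |A[\Gamma,J_s]A|\le\omega+2\omega f(s).$$
If exactly one of $i,j$ is at most $k$, then $|\lambda_i-\lambda_j|=d_i+d_j$. The $(i,j)$ entry of $A^{-1}J_sA$ is then bounded in absolute value by that of $A[\Gamma,J_s]A$. The diagonal blocks satisfy
$$\Pi J_s\Pi=-\Pi J_s^2\Pi,\qquad QJ_sQ=QJ_s^2Q.$$
It follows that $f\le\omega+2\omega f+f^2$. This inequality excludes the value $f=2\omega$. Since $f$ is continuous and $f(0)=0$, we get $f(1)\le2\omega$. As $J$ is symmetric and $d_i/d_j+d_j/d_i\ge2$, also $|J|\le2\omega$.

Now write
$$A^{-1}J=A^{-1}JQ+QA^{-1}J\Pi-\Pi A^{-1}J^2\Pi .$$
Since $\|A^{-1}Q\|\le\sqrt\alpha$, this gives $|A^{-1}J|\le4\omega\sqrt\alpha+\frac14|A^{-1}J|$. Finally $R^{-2}\le A^{-2}+2\alpha$, so by (14),
$$|R^{-1}J|^2\le C\alpha\omega^2=O_P\big(\lambda_kk^2\log^2k/n\big)=o_P(k/n).$$
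This proves (15).

**(c)** The hypothesis implies that of (a). It also gives $E|\rho Qx|^2=\sum_{j>k}b_j=o(k/n)$. For $k=\lfloor n/\log n\rfloor$, the hypothesis follows from $b_j\le\|\rho\|^2\lambda_j$ and (14).

**(d)** Let $Z_+=Z+n^{-1/2}Y_n\varepsilon_{n+1}^*$, so that
$$\hat\rho-\rho=-\rho\hat Q+n^{-1/2}Z_+^*R^{-1}\hat\Gamma^\dagger.$$
The average squared difference between residuals and innovations is
$$|(\hat\rho-\rho)\hat\Gamma^{1/2}|^2\le2\|\rho\|^2\operatorname{tr}(\hat Q\hat\Gamma)+\frac2n\|\hat M\|\,|Z_+|^2=O_P(\tau_k+N/n)=o_P(1).$$
Here we used $\operatorname{tr}(\hat Q\hat\Gamma)\le\operatorname{tr}(Q\hat\Gamma)$. With the law of large numbers, this gives $\hat\Sigma\to\Sigma$ in trace norm, in probability. Hence $N(0,\hat\Sigma)\Rightarrow N(0,\Sigma)$ in probability.

The distribution function of $|G|$ is continuous and strictly increasing on $[0,\infty)$. So $\hat q$ converges in probability to the $p$-quantile of $|G|$. Apply (c) and Theorem 1(b). ∎

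## 8. Proof of Theorem 3

**(a)** Let $\Xi$ be the $n\times k$ matrix with entries $\langle X_t,e_j\rangle/\sqrt{\lambda_j}$, which are i.i.d. standard normal. The extreme singular values of $\Xi/\sqrt n$ are asymptotically confined to $[1-\sqrt\gamma,1+\sqrt\gamma]$ in probability [5, Theorem II.13]. By min–max, $\hat\lambda_k\ge c\lambda_k$ with probability tending to one, and
$$\hat\lambda_{k+1}\le\operatorname{tr}(Q\hat\Gamma Q)=o_P(\lambda_k).$$

For $z\in\mathbb R^n$, put $s=n^{-1}\sum_tz_tX_t$ and $b(z)=\hat\Gamma^\dagger s$. If $|z|\le\sqrt n$, then $|b(z)|\le\hat\lambda_k^{-1/2}$ and $|\hat Qs|\le\hat\lambda_{k+1}^{1/2}$. Apply $(\Gamma^\dagger)^{1/2}$ to the identity
$$\hat\Gamma\Pi b(z)=s-\hat Qs-\hat\Gamma Qb(z).$$
The last two terms become $o_P(1)$, uniformly in $z$. Also $|\Gamma^{1/2}Qb(z)|=o_P(1)$ uniformly. Identifying the range of $\Pi$ with $\mathbb R^k$, we obtain
$$\sup_{|z|\le\sqrt n}|\Gamma^{1/2}b(z)-\Xi^+z|=o_P(1),\qquad \Xi^+=(\Xi^\top\Xi)^{-1}\Xi^\top. \tag{16}$$

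Let $\eta_t=\langle X_t,e_1\rangle/\sqrt{\lambda_1}$, $z=(\eta_2,\dots,\eta_n,0)$ and $z'=(0,\dots,0,1)$. Then
$$\lambda_1^{-1/2}\langle\hat\rho x,e_1\rangle=\langle b(z),x\rangle+\eta_{n+1}\langle b(z'),x\rangle .$$
The vector $x$ is independent of $\mathcal F_n$. By (16), the second term is $O_P(n^{-1/2})$. Given $\mathcal F_n$, the first is centred normal with variance $|\Xi^+z|^2+o_P(1)$.

Let $\eta$ be the first column of $\Xi$, so that $|\Xi^+\eta|=1$. Write $z=a\eta+z^\perp$ with $z^\perp\perp\eta$. Then $a\to0$ and $|z^\perp|^2/n\to1$ in probability. The same holds for an independent standard normal vector $\tilde z$ in place of $z$.

Given $\eta$, rotational invariance of the other columns shows that the law of $\Xi^+v$ is the same for all unit vectors $v\perp\eta$. Thus $|\Xi^+z|^2$ has the same limit as $|\Xi^+\tilde z|^2$. By the standard Wishart identity, the latter is distributed as a ratio $\chi_k^2/\chi^2_{n-k+1}$, which tends to $\gamma/(1-\gamma)$. Multiplying by $n/k$ proves (a).

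**(b)** Take $\lambda_j=2^{-j}$. Let $\varepsilon_0$ have the law of $\sqrt WG$, with $W$ uniform on $\{1/2,3/2\}$. Then (1), (2) and the assumptions of [10] hold, and $V_k\Rightarrow W$. Theorem 1 gives $T_n\Rightarrow\sqrt WG$, which is not Gaussian.

**(c)** For integers $d_1<d_2<\cdots$ to be chosen, let
$$\lambda_j=\sum_{i\ge1}2^{-i}\,\frac{2(d_i+1-j)_+}{d_i(d_i+1)}.$$
This sequence is positive, strictly decreasing and convex, and its sum is one.

Suppose $d_1,\dots,d_i$ have been chosen. Write $X_t=U_t+U_t'$ with independent Gaussian parts, where $U_t$ corresponds to the first $i$ summands. Then $U_t$ is nondegenerate in dimension $d_i$. The covariance of $U_t'$ has trace $\tau=2^{-i}$ and norm at most $2/d_{i+1}$.

Let $K=(\langle X_s,X_t\rangle)_{s,t\le n}$, and let $K^\dagger$ invert its $k$ largest eigenvalues. Then
$$\hat\rho x=\sum_{t=1}^nw_tX_{t+1},\qquad w=K^\dagger\big(\langle X_t,x\rangle\big)_{t\le n}.$$

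Fix $n$ with $k>d_i$, and let $d_{i+1}\to\infty$. Uniformly in the later $d$'s, we have $\langle U_s,U_t'\rangle\to0$ and $\langle U_s',U_t'\rangle\to\tau1_{\{s=t\}}$ in $L^2$. Hence $K\to K_U+\tau I$ in probability, where $K_U$ is the Gram matrix of $U_1,\dots,U_n$.

The $d_i$ largest eigenvalues of this limit exceed $\tau$, and the others equal $\tau$. The vector $(\langle X_t,x\rangle)_t$ converges to a vector in the range of $K_U$. Consequently, in probability,
$$w_t\to w_t^0=\Big\langle U_t,\Big(\sum_{s=1}^nU_sU_s^*+\tau\Big)^{-1}U_{n+1}\Big\rangle,\qquad |\hat\rho x|^2\to\Big|\sum_tw_t^0U_{t+1}\Big|^2+\tau|w^0|^2.$$

In the fixed dimension $d_i$, the last expression is $O_P(1/n)$ as $n\to\infty$. This follows from the law of large numbers and $\sum_tU_{t+1}U_t^*=O_P(\sqrt n)$. Since $k\to\infty$, we can choose first $n_i>n_{i-1}$ and then $d_{i+1}$ so that
$$P(|T_{n_i}|>1/i)<1/i,$$
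whatever the later choices. Induction on $i$ proves (c). The argument is unchanged if the term $t=n$ is omitted from $\sum_tw_tX_{t+1}$, so it also covers the estimator of [10]. ∎
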